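# Nonlinear laws of gravity between two parallel DGP branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a linear scalar model of two DGP branes with crossover scale $r_c$ and separation $R$, a mass $M$ on one brane exerts a distance independent force on the other below the length $\rho=\sqrt{r_cR}$. We determine what becomes of this force in nonlinear gravity. We work at leading order in $R/r_c$ and to all orders in $r_V/\rho$, where $r_V=(GMr_c^2)^{1/3}$. All versions of the model that we consider have the same linear force, but their nonlinear forces differ qualitatively. Free branes in an infinite bulk have no static, asymptotically parallel configuration unless they carry equal masses. For branes held at a fixed distance we obtain the force in closed form, and it is repulsive near the source. For branes that bound the bulk we prove that the static, spherically symmetric problem has a unique solution. There the constant attraction survives, with acceleration $\frac{3+2\sqrt3}{8}\,GM/(\rho^2+c\,r_V^2)$ and $2.3<c<8$. It grows only like $M^{1/3}$ for large masses.

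## 1 Introduction

We study the static force between masses on two parallel, tensionless 3-branes in five dimensions. Each brane carries an induced Einstein–Hilbert term, as in the DGP model [1], with crossover scale $r_c=M_P^2/M_*^3$.

Warkentin [2,3] analysed this system with a free scalar field in place of the graviton. For a separation $R\ll r_c$ he found the length $\rho=\sqrt{r_cR}$. He also found that a mass $M$ on the hidden brane gives a test particle on our brane the constant acceleration $GM/(2\rho^2)$ at distances $R\ll r\ll\rho$. He suggested an application to rotation curves, argued that the branes repel (see also [4]), and left open what a static configuration at finite separation looks like.

A free field misses the Vainshtein mechanism [5,6], which operates inside the radius

$$r_V=(GMr_c^2)^{1/3}. \tag{1.1}$$

For the masses needed in the galactic application, $r_V$ is comparable to $\rho$ or larger. The whole region of constant force is then nonlinear. Our goal is to find the force for every value of $r_V/\rho$. It turns out to depend on how the branes are kept in place.

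* **Free branes** (Section 4). A static, asymptotically parallel configuration requires equal potentials and equal total masses on the two branes. No symmetry is assumed. For an empty visible brane we also show, at any $R/r_c$, that the linear solution cannot be continued to a static nonlinear one.
* **Held branes** (Section 5). At fixed separation the force is the elementary function (5.4). A repulsive inverse square term dominates near the source.
* **Boundary branes** (Section 6). There is exactly one static solution for any spherical masses. A hidden point mass attracts at all distances and produces up to three plateaus of constant force, given in (6.6).

Several ingredients are known. Padilla [7] found the light graviton of mass $\sqrt2/\rho$ in the orbifold version of the model. Yamashita and Tanaka related that model to bigravity [8] and derived its nonlinear effective action by a gradient expansion [9]. We treat the region between the branes by their expansion, and the outer regions by the DGP decoupling limit [10–12]. Forces between the two matter sectors of bigravity were studied in [13,14]. To our knowledge, the nonlinear static problem for localized masses on two DGP branes has not been solved before.

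The equations of Section 3 are the leading order of an expansion, with the same status as the usual decoupling limit. We do not prove that this expansion converges. Our results are exact statements about those equations, except for Subsection 4.3, which concerns the full five-dimensional equations.

## 2 Two parallel DGP branes in the full theory

We use the signature $(-++++)$ and the action

$$S=\frac{M_*^3}{2}\int d^5x\sqrt{-g_5}\,\mathcal R_5+\sum_{i=1,2}\int d^4x\sqrt{-g_i}\left(\frac{M_P^2}{2}\mathcal R_i+\mathcal L_i\right), \tag{2.1}$$

with Gibbons–Hawking terms understood and $G=(8\pi M_P^2)^{-1}$. Brane 1 is ours and brane 2 is hidden. We call the region between them the slab.

Let $K_{\mu\nu}$ be the extrinsic curvature for the normal that points towards increasing $y$, from brane 1 to brane 2. Let $J_{\mu\nu}$ be its jump across a brane. The junction condition is

$$M_P^2\,G_{\mu\nu}-M_*^3\,(J_{\mu\nu}-g_{\mu\nu}\operatorname{tr}J)=T_{\mu\nu}. \tag{2.2}$$

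On every side of a brane that faces vacuum, the Gauss and Codazzi equations hold:

$$\mathcal R=E(K)\equiv(\operatorname{tr}K)^2-\operatorname{tr}K^2,\qquad \nabla^\mu(K_{\mu\nu}-g_{\mu\nu}\operatorname{tr}K)=0. \tag{2.3}$$

In Ref. [2] the branes sit at prescribed values of $y$. In a covariant theory this does not fix their proper distance, so we distinguish three versions of the model.

1. *Free branes.* The action is (2.1), with an infinite half-space on the outer side of each brane.
2. *Held branes.* The geometry is the same, but the proper distance is constrained to be $R$. We add a scalar $\tau$ in the slab, equal to $0$ and $R$ on the two branes, and a Lagrange multiplier that imposes $(\partial\tau)^2=1$. Its only stress is a normal pressure $p$. On the inner sides the Gauss equation is replaced by $p=\frac12M_*^3\,(E(K)-\mathcal R)$.
3. *Boundary branes.* The outer half-spaces are removed. This is equivalent to the orbifold of Refs. [7,9].

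## 3 Nonlinear equations for close branes

### 3.1 The limit

We send

$$\epsilon\equiv\frac R\rho=\frac{\rho}{r_c}\to0\qquad\text{at fixed } r/\rho \text{ and } r_V/\rho . \tag{3.1}$$

Since $GM/\rho=\epsilon^2(r_V/\rho)^3$, the induced metrics are $g_i=\eta+\epsilon^2h_i$. Unless stated otherwise, we measure distances along the branes in units of $\rho$, potentials in units of $\epsilon^2$, extrinsic curvatures in units of $1/r_c$ and intrinsic curvatures in units of $1/r_c^2$.

All terms in (2.2), and both sides of the Gauss equation, are then of the same order. The intrinsic curvatures become linear in $h_i$, but $E(K)$ survives. The pressure that supports a static source is smaller than its density $\varrho_i$ by $\epsilon^2$, so the sources are dust. We write $n_i=4\pi Gr_c^2\varrho_i$.

In the slab we follow [9] and take zero shift and a lapse $N=R\,D(x)$, with a normal coordinate $\sigma\in[0,1]$. Thus $D$ is the local thickness in units of $R$. It tends to 1 at infinity, but we do not assume that $D-1$ is small. In physical units the tangential Einstein equations are

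$$N^{-1}\partial_\sigma K^\mu{}_\nu=-N^{-1}\nabla^\mu\nabla_\nu N+\mathcal R^\mu{}_\nu-K^\mu{}_\nu\operatorname{tr}K .$$

The last two terms are smaller than the others by $\epsilon^2$, and so is the contribution of $p$ for held branes. In our units this gives $\partial_\sigma K_{\mu\nu}=-\partial_\mu\partial_\nu D$, together with $\partial_\sigma h_{\mu\nu}=2DK_{\mu\nu}$. Let $K_1$ and $K_2$ be the extrinsic curvatures on the inner sides of the branes. Integration gives

$$(K_2-K_1)_{\mu\nu}=-\partial_\mu\partial_\nu D,\qquad h_2-h_1=D\,(K_1+K_2). \tag{3.2}$$

In an outer half-space, a decaying metric perturbation of order $\epsilon^2$ varies on the scale $\rho$ in all directions. Its contribution to the extrinsic curvature is $\epsilon^2/\rho=\epsilon/r_c$, which is negligible. As in [10–12], only the displacement $R\zeta_i$ of the brane relative to the flat outer space remains. The outer extrinsic curvatures are

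$$(\bar K_i)_{\mu\nu}=-\partial_\mu\partial_\nu\zeta_i . \tag{3.3}$$

The jumps are $J_1=K_1-\bar K_1$ and $J_2=\bar K_2-K_2$. For boundary branes the barred terms are absent.

Now let the fields be static, with $(h_i)_{tt}=-2\Phi_i$. By (3.2), the component $a\equiv K^t{}_t$ is constant across the slab, and

$$D\,a=\Phi_2-\Phi_1\equiv\psi . \tag{3.4}$$

The trace and the $tt$ component of (2.2) give

$$\mathcal R_i=2n_i+3\operatorname{tr}J_i, \tag{3.5}$$

$$\Delta\Phi_1=\tfrac43n_1-a-\tfrac16\mathcal R_1,\qquad \Delta\Phi_2=\tfrac43n_2+a-\tfrac16\mathcal R_2 . \tag{3.6}$$

In the linear approximation, the Gauss equation sets $\mathcal R_i=0$ and (3.4) becomes $a=\psi$. This holds in all three versions. For a hidden point mass we obtain, in physical units,

$$\Phi_1^{\rm lin}=-\frac{2GM}{3r}\left(1-e^{-\sqrt2\,r/\rho}\right). \tag{3.7}$$

This is the potential of Ref. [2] multiplied by the tensor factor $4/3$.

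### 3.2 Spherical symmetry

The general static, spherically symmetric solution of the Codazzi equation is

$$K^t{}_t=a,\qquad K^r{}_r=(ru)'-\tfrac12a,\qquad K^\theta{}_\theta=K^\varphi{}_\varphi=u-\tfrac12a ,$$

where $u(r)$ is arbitrary. It satisfies

$$\operatorname{tr}K=\frac{(r^3u)'}{r^2}-\frac a2,\qquad E(K)=\frac{2(r^3u^2)'}{r^2}-\frac32a^2 .$$

We introduce the enclosed masses and two volume averages,

$$m_i=\int_0^rq^2n_i\,dq,\qquad A=\frac3{r^3}\int_0^rq^2a\,dq,\qquad B=\frac3{r^3}\int_0^rq^2a^2\,dq\ \ge A^2 . \tag{3.8}$$

For fields that are regular at the origin,

$$\frac1{r^3}\int_0^rq^2\operatorname{tr}K\,dq=u-\frac A6,\qquad \frac1{r^3}\int_0^rq^2E(K)\,dq=2u^2-\frac B2 . \tag{3.9}$$

The outer curvatures have the same form, with $a=0$ and functions $\bar u_i$. The first equation in (3.2) becomes

$$D'=-r\,(u_2-u_1). \tag{3.10}$$

A point mass is represented by a constant enclosed mass $m=(r_V/\rho)^3$.

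The components that we have not used impose no further conditions. They determine the spatial potentials $\Psi_i$ through $\mathcal R_i=4\Delta\Psi_i-2\Delta\Phi_i$. The difference of the two sides of (2.2) is then a conserved spherical tensor with zero trace and zero $tt$ component. Its radial component is proportional to $r^{-3}$ and vanishes by regularity.

Similarly, the Codazzi equation shows that the linearized curvature scalar of $D(K_1+K_2)$ equals $E(K_2)-E(K_1)$, which is $\mathcal R_2-\mathcal R_1$. (For held branes it vanishes, and we impose $\mathcal R_1=\mathcal R_2$ below.) The spatial part of the second equation in (3.2) therefore only fixes the radial coordinate on brane 2.

## 4 Free branes

### 4.1 An integral identity

Let $K_{\mu\nu}$ be static, with $K_{ti}=0$. Suppose that it is square integrable and solves the flat Codazzi equation. No symmetry is assumed.

Consider a Fourier mode with momentum along the third axis. The Codazzi equation requires $K_{13}=K_{23}=0$ and $K_{11}+K_{22}=-K^t{}_t$. Hence $\operatorname{tr}K=K_{33}$, and this component cancels in $E$. The transverse $2\times2$ block has trace $-K^t{}_t$ and a traceless part $K^{TT}$. Parseval's theorem gives

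$$\int d^3x\,E(K)=-\int d^3x\left[\tfrac32(K^t{}_t)^2+K^{TT}_{ij}K^{TT}_{ij}\right]. \tag{4.1}$$

We call the branes *asymptotically parallel* if their extrinsic curvatures are square integrable. This allows any falloff $r^{-3/2-\delta}$ with $\delta>0$, whereas the bending caused by a mass in the DGP model falls like $r^{-3}$.

### 4.2 Close branes with arbitrary masses

For free branes the Gauss equation holds on both sides, so $E(K_i)=\mathcal R_i=E(\bar K_i)$. The outer curvature (3.3) has neither a $tt$ component nor a $TT$ part. By (4.1), $\int\mathcal R_i\,d^3x=0$.

Applying (4.1) to the inner side now forces $a\equiv0$, and (3.4) gives $\Phi_1=\Phi_2$. The difference of the equations (3.6) becomes $8(n_2-n_1)=\mathcal R_2-\mathcal R_1$. Integrating it, we arrive at the following statement.

**Result 1.** *In the limit (3.1), every static configuration of free, asymptotically parallel branes has $\Phi_1=\Phi_2$ everywhere and equal total masses on the two branes.*

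Such configurations exist. For identical spherical sources one can take $a=0$, put the usual reflection symmetric DGP solution on each brane, and find $D$ from (3.10). A hidden mass facing an empty or lighter visible brane, however, is never in static equilibrium.

### 4.3 Arbitrary separation with small masses

The obstruction is not caused by the limit (3.1). We now keep $R/r_c$ arbitrary and use physical units. Let our brane be empty, and let the hidden density $\varrho_2\not\equiv0$ be smooth and compactly supported.

In the gauge of Ref. [15], the decaying solution of the linearized equations is

$$h_{tt}=-2\chi,\qquad h_{ij}=-\left(\delta_{ij}-\frac{\partial_i\partial_j}{\Delta}\right)\chi,\qquad K_{\mu\nu}=\tfrac12\partial_yh_{\mu\nu}-\partial_\mu\partial_\nu\zeta ,$$

with a separate displacement $\zeta$ on each side of each brane. The function $\chi$ is continuous and harmonic in the bulk. With square brackets denoting jumps, (2.2) reduces to

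$$\Delta[\zeta]=\frac{\varrho_i}{3M_*^3},\qquad r_c\Delta\chi+[\partial_y\chi]=\frac{2\varrho_i}{3M_*^3}.$$

The second equation is the scalar model of Ref. [2]. Its solution on our brane is

$$\tilde\chi_1(\vec k)=-\frac{4\tilde\varrho_2(\vec k)}{3M_*^3\,k}\,\frac{e^{-kR}}{(2+r_ck)^2-r_c^2k^2e^{-2kR}} .$$

On the outer side of our brane $K^t{}_t=\partial_y\chi$ has the Fourier transform $k\tilde\chi_1$. On the inner side it has the transform $(k+r_ck^2)\tilde\chi_1$. There is no $TT$ part. The linear equations leave the mean displacement of the brane undetermined, but displacements drop out of (4.1). Therefore

$$\int d^3x\,\left[E(K_1)-E(\bar K_1)\right]=-\frac32\int\frac{d^3k}{(2\pi)^3}\,r_ck^3(2+r_ck)\,|\tilde\chi_1|^2<0 . \tag{4.2}$$

Suppose that a family of exact static solutions were differentiable in the source strength $M$ at $M=0$, with this linear solution as its derivative. Each member obeys $E(K_1)=E(\bar K_1)$ pointwise. Dividing by $M^2$ and sending $M\to0$ gives the same equality for the linear solution, in contradiction with (4.2).

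**Result 2.** *For any $R$ and $r_c$, the linear field of a hidden mass facing an empty free brane, with square integrable extrinsic curvatures, is not tangent to any family of static solutions of the five-dimensional equations.*

This is a linearization instability of the type known in general relativity [16,17], where an integrated quadratic constraint restricts the linear solutions. Here the constraint expresses the balance of normal forces on the brane, and the sign of (4.2) corresponds to repulsion.

## 5 Branes held at a fixed distance

For held branes $D=1$, so that $K_1=K_2\equiv K$ and $h_2-h_1=2K$. The Codazzi equation then gives $\mathcal R_1=\mathcal R_2$. The difference of the equations (3.6) is linear for any mass:

$$(\Delta-2)\psi=\tfrac43(n_2-n_1). \tag{5.1}$$

Now take spherical sources. The outer Gauss equations give $\bar u_1^2=\bar u_2^2$, and the sum of the equations (3.5) gives

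$$4\bar u_1^2=\frac{2(m_1+m_2)}{r^3}+3(\bar u_2-\bar u_1).$$

Where $m_1+m_2>0$, the $\bar u_i$ cannot vanish, so the branch is fixed by the behavior at infinity. The branch $\bar u_1=\bar u_2$ falls like $r^{-3/2}$ and is not square integrable. On the branch $\bar u_1=-\bar u_2\equiv\kappa$, the decaying root is

$$\kappa=\frac34\left(\sqrt{1+\frac{8(m_1+m_2)}{9r^3}}-1\right). \tag{5.2}$$

The sum of the equations (3.6) then yields

$$\Phi_1'=\frac{2(m_1+m_2)}{3r^2}-\frac{r\kappa^2}{3}-\frac{\psi'}{2}. \tag{5.3}$$

For a hidden point mass, (5.1) gives $\psi=-\frac43m\,e^{-\sqrt2r}/r$. Let $g=\Phi_1'$ be the acceleration on our brane, positive for attraction.

**Result 3.** *For held branes in the limit (3.1), and for every $r_V/\rho$, the acceleration in physical units is*

$$g=\frac{GM}{r^2}\left\{\frac23\left[1-\left(1+\frac{\sqrt2r}{\rho}\right)e^{-\sqrt2r/\rho}\right]-\frac16\left(\sqrt{1+\frac{9r^3}{8r_V^3}}-\sqrt{\frac{9r^3}{8r_V^3}}\right)^2\right\}. \tag{5.4}$$

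The first term is the linear force from (3.7). The second is repulsive and dominates for $r\ll\min(r_V,\rho)$, where $g\simeq-GM/(6r^2)$.

The reason is that (3.7) relies on a cancellation of the $1/r$ terms of the even and odd modes. The Vainshtein mechanism removes the scalar part of the even mode, while the odd mode keeps its factor $4/3$. What remains is the short distance repulsion known from linearized bigravity [14]. The constant force survives only for $r_V\ll\rho$, in the window $(r_V^3\rho^2)^{1/5}\ll r\ll\rho$.

At finite $\epsilon$, Eq. (5.4) requires $r\gg R$ and $r\gg(GM\rho^2)^{1/3}$. Below the second radius, $K\sim m/r^3$ is so large that the neglected terms in the slab equation matter. Both radii go to zero relative to $\rho$ in the limit (3.1).

We can also compute the total force that the constraint must supply. For a smooth spherical source much smaller than $\rho$, Eq. (4.1) gives, in physical units,

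$$-\int d^3x\,p=\frac34M_*^3\int d^3x\,\frac{\psi^2}{R^2}=\frac{\sqrt2\,GM^2}{6\rho R}.$$

As a check, the $R$-dependent part of the self-energy of the source is $\sqrt2\,GM^2/(3\rho)$. Minus its derivative with respect to $R$ is the same force.

## 6 Branes as boundaries

### 6.1 The static solution

For boundary branes $J_1=K_1$ and $J_2=-K_2$. The Gauss equation, together with (3.5) and (3.9), gives

$$2u_1^2-3u_1=\frac{2m_1}{r^3}+\frac{B-A}{2},\qquad 2u_2^2+3u_2=\frac{2m_2}{r^3}+\frac{B+A}{2}. \tag{6.1}$$

The roots that vanish at infinity are

$$u_1=\tfrac34(1-S_1),\qquad u_2=\tfrac34(S_2-1),\qquad S_{1,2}=\sqrt{1+\frac{16m_{1,2}}{9r^3}+\frac49(B\mp A)} . \tag{6.2}$$

Because $B\ge A^2$, we have $S_i^2\ge8/9$. The roots are always real and never meet the other branch. Integrating (3.6) and using (6.1), we find

$$\Phi_1'=\frac{m_1}{r^2}-r\left(\frac{u_1}2+\frac A4\right),\qquad \Phi_2'=\frac{m_2}{r^2}+r\left(\frac{u_2}2+\frac A4\right). \tag{6.3}$$

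It is convenient to define

$$X=A+\frac{2(m_2-m_1)}{r^3},\quad Y=\frac B2+\frac{m_1+m_2}{r^3},\quad s=u_1+u_2,\quad w=u_2-u_1,\quad z=\frac{X+s}{2}.$$

All of these are determined by $a$. Equations (3.4), (3.10) and (6.3) form a closed problem for this single function:

$$\psi=Da,\qquad \psi(r)=-\int_r^\infty q\,z\,dq,\qquad D(r)=1+\int_r^\infty q\,w\,dq . \tag{6.4}$$

We look for solutions with

$$\|a\|^2\equiv\int_0^\infty r^2a^2dr<\infty,\qquad\int_1^\infty r^4A^2dr<\infty. \tag{6.5}$$

The second condition says that $\nabla\psi$ is square integrable at large distances. In Appendix A we show that (6.4) is the stationarity condition of a strictly convex functional, and obtain the following.

**Result 4.** *For any bounded, nonnegative enclosed masses $m_1(r)$ and $m_2(r)$, the problem (6.4), (6.5) has exactly one solution. Its thickness $D$ is finite, nonincreasing in $r$, and at least 1.*

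In particular, matter always pushes the boundaries apart.

### 6.2 Force along the brane

Now take a hidden point mass and an empty visible brane. The solution is estimated in Appendix B, with the following outcome.

**Result 5.** *In physical units, the thickness of the slab at the source is $R+c\,r_V^2/r_c$. The number $c$ depends only on $r_V/\rho$ and always satisfies $2.3<c<8$. The acceleration on our brane is distance independent in each of the regimes*

$$g\simeq GM\times\begin{cases}\text{(I)}\quad\ \ \dfrac{2}{3\rho^2}, & r_V\ll r\ll\rho,\\[3mm] \text{(II)}\quad\ \dfrac1{2\rho^2}, & r_V^3/\rho^2\ll r\ll r_V,\\[3mm] \text{(III)}\quad\dfrac{3+2\sqrt3}{8}\,\dfrac{1}{\rho^2+c\,r_V^2}, & r\ll\min\left(r_V,\ r_V^3/\rho^2\right).\end{cases} \tag{6.6}$$

*At all distances it obeys*

$$0<g\le GM\,\min\left\{\frac{1.1}{\rho^2},\ \frac{2.2}{r_V^2},\ \frac{1.25}{r^2}\right\}. \tag{6.7}$$

The sign $\simeq$ means that the ratio of the two sides tends to 1 as the stated scales separate. Regimes (I) and (II) exist only for $r_V\ll\rho$. Regime (III) exists for every mass. At finite $\epsilon$, the distance $r$ must also be large compared with the local thickness.

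Regime (I) is the linear one. In regime (II) the hidden brane is screened, and the force happens to take the value found in the scalar model [2]. In regime (III) the extrinsic curvature of our brane is nonlinear as well, although that brane carries no matter.

For $r_V\gg\rho$ the source widens the slab so much that the asymptotic separation drops out. The plateau then has a height between $0.10$ and $0.36$ times $(GM)^{1/3}r_c^{-4/3}$. By (6.7), no choice of $R$ gives an acceleration above $2.2\,(GM)^{1/3}r_c^{-4/3}$ at any distance.

### 6.3 Rotation curves

Reference [2] considers $R\sim1$ kpc and $r_c\sim10^6$ kpc, so that $\rho\sim10^3$ kpc and $\epsilon\sim10^{-3}$. The hidden mass is about $10^6$ times the visible one. For $M=10^{14}M_\odot$ we have $r_V\approx1.7\rho$, which is the situation described by the limit (3.1).

With free branes this configuration is not static. With held branes, (5.4) is repulsive at $100$ kpc. With boundary branes the force is attractive, but its plateau is less than a quarter of $GM/(2\rho^2)$. The slab is also more than $7$ kpc thick at the source, so the plateau can only be trusted well beyond that radius. The linear estimate is therefore inapplicable in all three versions.

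## 7 Summary

We have extended the force law between two DGP branes from a linear scalar model to nonlinear gravity, at leading order in $R/r_c$ and for any ratio $r_V/\rho$.

Free, asymptotically parallel branes cannot be static unless their masses are equal. Branes held at a fixed distance obey the closed formula (5.4), which is repulsive near the source. Boundary branes have a unique static solution for any spherical masses. They retain the distance independent attraction, but $\rho^2$ is replaced by $\rho^2+c\,r_V^2$, and the growth with the source mass changes from $M$ to $M^{1/3}$.

We have not studied the time evolution of free branes or the dynamical stability of the static solutions. We have also not determined $c$ beyond the stated bounds.

## A Existence and uniqueness for boundary branes

**Algebraic relations.** The difference and the sum of the equations (6.1) are

$$(3+2w)\,s=X,\qquad s^2+w^2+3w=2Y . \tag{A.1}$$

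The function $F(A)=\sqrt{\frac49(A+\frac12)^2+\frac89}$ is convex. Since $B\ge A^2$, we have $S_1+S_2\ge F(-A)+F(A)\ge2F(0)=2$. Thus

$$w=\tfrac34(S_1+S_2-2)\ge0,\qquad z=\lambda X,\qquad \lambda\equiv\frac{2+w}{3+2w}\in\left(\tfrac12,\tfrac23\right]. \tag{A.2}$$

Let $C$ denote constants that may depend on the masses and on $\|a\|$. From $B\le3\|a\|^2/r^3$ and (A.1) we get

$$|A|\le\sqrt3\,\|a\|\,r^{-3/2},\qquad w\le C\min(r^{-3/2},r^{-3}),\qquad |z|\le|A|+Cr^{-3}. \tag{A.3}$$

For $a$ in the class (6.5), the integrals in (6.4) therefore converge. The function $D$ is bounded, nonincreasing and at least 1. The function $\psi$ is $O(r^{-1})$ at the origin and, by the Cauchy–Schwarz inequality, $O(r^{-1/2})$ at infinity.

**The functional.** In terms of $X$ and $Y$ we have $S_{1,2}^2=1+\frac89(Y\mp\frac12X)$. Define

$$W(X,Y)=\frac{X^2}4+\frac9{16}\left(S_1^3+S_2^3\right)-\frac32Y,\qquad\text{so that}\qquad\partial_XW=z,\quad\partial_YW=w .$$

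The function $W-X^2/4$ is convex, because each $S_i^3$ is the power $3/2$ of an affine function. With a subscript 0 denoting values at $a=0$, let

$$I[a]=\int_0^\infty r^4\,(W-W_0)\,dr+\frac32\|a\|^2 . \tag{A.4}$$

At fixed $r$, the quantity $A$ is linear in $a$ and $B$ is convex in $a$. By (A.2), $W$ is nondecreasing in $B$ on the convex set $B\ge A^2$. Hence the integrand is convex in $a$, and $I$ is strictly convex.

**Existence of a minimum.** The tangent inequality for $W-X^2/4$ at $a=0$, together with $w_0\ge0$, gives

$$W-W_0\ge z_0A+\tfrac14A^2,\qquad |z_0|\le C_0r^{-3},$$

where $C_0$ depends only on the masses. The integrand of (A.4) is thus at least $-\sqrt3\,C_0\|a\|r^{-1/2}$ for $r<1$, and at least $\frac18r^4A^2-2C_0^2r^{-2}$ for $r>1$. It follows that

$$I[a]\ge\frac32\|a\|^2-2\sqrt3\,C_0\|a\|-2C_0^2+\frac18\int_1^\infty r^4A^2dr . \tag{A.5}$$

Convergence in norm implies pointwise convergence of $A$ and $B$. By Fatou's lemma, $I$ is lower semicontinuous on the Hilbert space $L^2(r^2dr)$. A strictly convex, lower semicontinuous and coercive functional with $I[0]=0$ has exactly one minimizer. By (A.5), this minimizer satisfies (6.5).

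**Equivalence with the field equations.** Let $a$ and $v$ satisfy (6.5). The bounds (A.3) show that $I$ is finite along $a+tv$ and can be differentiated under the integral. At $t=0$ the derivative is

$$\delta I=\int_0^\infty\left[r^4z\,A[v]+3rw\int_0^rq^2av\,dq+3r^2av\right]dr .$$

We use $\psi'=rz$ and $D'=-rw$ and integrate by parts. The boundary term $\psi\,r^3A[v]$ vanishes at the origin. It also vanishes along a sequence $r\to\infty$, since (6.5) implies $\liminf r^5A[v]^2=0$. Along that sequence of upper limits,

$$\delta I=3\int_0^\infty r^2\,v\,(Da-\psi)\,dr .$$

Taking $v$ with compact support in $(0,\infty)$ shows that the minimizer solves (6.4). Conversely, a solution of (6.4) has $\delta I=0$ for every admissible $v$. By convexity it is the minimizer. This proves Result 4.

## B Bounds for a hidden point mass

We use units $\rho=1$, so that $m_1=0$ and $m_2=m=r_V^3$. Put $x=r/r_V$, $b=-a$, $\phi=-\psi=Db$ and $\xi=r^3X=2m+r^3A$.

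**Signs.** By (6.4) and (A.2),

$$\phi'=-\frac{\lambda\xi}{r^2},\qquad \xi'=-\frac{3r^2\phi}{D},\qquad \xi(0)=2m .$$

Hence $(\phi\xi)'=-\lambda\xi^2/r^2-3r^2\phi^2/D\le0$. By (6.5), $\phi\xi$ tends to zero along a sequence $r\to\infty$, so $\phi\xi\ge0$.

If $\phi\xi$ vanished at some radius, both functions would vanish beyond it. They solve a linear system, so they would then vanish everywhere, contradicting $\xi(0)=2m$. Therefore $\phi$, $\xi$ and $b$ are positive, $A$ is negative, and

$$0<\xi<2m,\qquad 3\int_0^\infty r^2b\,dr\le2m,\qquad \phi\le\frac{4m}{3r}. \tag{B.1}$$

**Lower bound on the thickness.** Since $A<0$, we have $u_1<0$ and thus $s<w$. Since $X>0$, we have $s>0$. Then (A.1) gives $2w^2+3w\ge2x^{-3}$, that is,

$$w\ge w_0=\tfrac34\left(\sqrt{1+\tfrac{16}9x^{-3}}-1\right). \tag{B.2}$$

For $\alpha>0$, the substitution $t=\alpha x^{-3}$ and an integration by parts give

$$\int_0^\infty x\left(\sqrt{1+\alpha x^{-3}}-1\right)dx=I_0\,\alpha^{2/3},\qquad I_0=\frac{\Gamma(\frac13)\Gamma(\frac16)}{4\sqrt\pi}\approx2.103 .$$

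Writing $D(0)=1+c\,r_V^2$, we obtain $c\ge\frac34\left(\frac{16}9\right)^{2/3}I_0>2.3$.

**Upper bound on the thickness.** We have $2w_0^2+3w_0=2x^{-3}$, and $w_0=\frac12$ at $x=1$. It follows that $w_0\ge\frac12x^{-3}$ for $x\ge1$ and $w_0\ge\frac12x^{-3/2}$ for $x\le1$. In these two ranges, respectively, $D\ge r_V^2/(2x)$ and $D\ge r_V^2(\frac32-\sqrt x)$. With (B.1),

$$b\le\bar b\equiv\begin{cases}\dfrac{4}{3x\left(\frac32-\sqrt x\right)}, & x\le1,\\[3mm] 8/3, & x\ge1.\end{cases} \tag{B.3}$$

Since $\bar b\ge\frac83$, we have $b^2\le\frac83b+\bar b(\bar b-\frac83)$. Using (B.1) again,

$$r^3B\le\frac{16}3m+3m\int_0^1x^2\,\bar b\left(\bar b-\tfrac83\right)dx=\left(\frac{880}9-\frac{248}3\ln3\right)m<7m . \tag{B.4}$$

Now (A.1) gives $w^2+3w\le9x^{-3}$, or

$$w\le\tfrac32\left(\sqrt{1+4x^{-3}}-1\right). \tag{B.5}$$

Hence $c\le\frac32\,4^{2/3}I_0<8$.

**Bounds on the force.** From (6.2) and (6.3),

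$$g=r\left[\frac38\left(\sqrt{1+\tfrac49(B+|A|)}-1\right)+\frac{|A|}4\right]>0. \tag{B.6}$$

Using $|A|\le\sqrt B$ for the first estimate and $\sqrt{1+t}\le1+t/2$ for the second, we get

$$g\le\frac r4\left(\sqrt B+|A|\right),\qquad g\le r\left(\frac B{12}+\frac{|A|}3\right).$$

By (B.1) and (B.4), the second estimate gives $g\le5m/(4r^2)$.

If $q\,b(q)\le\beta$ for all $q\le r$, then $r\sqrt B\le\sqrt3\,\beta$ and $r|A|\le\frac32\beta$. The first estimate then gives $g\le\gamma\beta$, where $\gamma=(3+2\sqrt3)/8$. We may take $\beta=\frac43m$ at any radius by (B.1), and $\beta=\frac83r_V$ for $r\le r_V$ by (B.3). For $r\ge r_V$ we already have $g\le\frac54r_V$. These bounds prove (6.7).

**The plateaus.** The equation for $\phi$ can be written as

$$\nu(r)\equiv\frac{D(0)\,r\,b(r)}{m}=\frac{D(0)}{D(r)}\int_1^\infty\lambda(rt)\,\frac{\xi(rt)}{m}\,\frac{dt}{t^2}. \tag{B.7}$$

The integrand is at most $4/(3t^2)$, so we can take limits under the integral.

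First let $x\to0$, with $m$ arbitrary. By (B.2), $\lambda\to\frac12$. By (B.3), $0\le2m-\xi\le4mx^2$ for $x\le1$. By (B.5), $D(0)-D(r)\le6r_V^2\sqrt x$, while $D(0)>2.3\,r_V^2$. Hence $\nu\to1$, uniformly in $m$. This covers regimes (II) and (III).

In regime (I) we have $x\to\infty$ and $r\to0$. Then $D\to1$ uniformly, $\lambda\to\frac23$ by (B.5), and $2m-\xi\le2mr^2$ by (B.1). Hence $\nu\to\frac43$.

In each regime, dominated convergence in (3.8) gives, with $\nu$ at its limiting value,

$$|A|\simeq\frac{3\nu m}{2D(0)\,r},\qquad B\simeq\frac43A^2 .$$

In regimes (I) and (II), $D(0)\to1$ and $|A|\to0$. Equation (B.6) then reduces to $g\simeq r|A|/3\simeq\nu m/2$.

In regime (III), $|A|\to\infty$, because $m/D(0)\ge\frac19\min(r_V^3,r_V)$. Equation (B.6) then reduces to $g\simeq\frac r4(\sqrt B+|A|)\simeq\gamma\,m/D(0)$.

Restoring units gives (6.6) and completes the proof of Result 5.
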